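\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Av}{{\rm Av}}
\newcommand{\gr}{{\sf gr}}
\newcommand{\sg}{{\sf sign}}
\newcommand{\inv}{{\sf inv}}
\newcommand{\maj}{{\sf maj}}
\newcommand{\sh}{{\sf sh}}
\newcommand{\st}{{\sf st}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\begin{center}
{\large\bf REFINED SIGN-BALANCE FOR EVERY FORBIDDEN PATTERN}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{0.3cm}

{\footnotesize\noindent
{\sc Abstract.} Among the permutations of length $n$ avoiding any fixed pattern of length at least three, the proportion of even ones tends to $\frac12$, with an exponentially small error. We prove this in a refined form that respects the entire recording tableau, and hence both the length of the longest increasing subsequence and the last descent. This extends the theorems of Simion and Schmidt, Adin and Roichman, and Reifegerste, in asymptotic form, from $321$ to all patterns. More generally, for a class defined by finitely many forbidden patterns, the signed count has smaller exponential order than the class whenever the upper growth rate exceeds $1$. The same holds for the count refined by shape whenever this rate exceeds $2$. Both thresholds are sharp, and the finiteness assumption cannot be dropped. The proof shows that a typical member of the class admits linearly many independent sign-reversing moves.\par}

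\section{Introduction}

Let $\Av_n(\tau)$ be the set of permutations of length $n$ which avoid the pattern $\tau$, that is, which have no subsequence in the same relative order as $\tau$. Simion and Schmidt \cite{SS} computed the difference between the numbers of even and odd members of $\Av_n(\tau)$ for the patterns of length three. For $\tau=321$ it is $O(2^n)$, although the set has $4^{n-o(n)}$ elements. The cancellation persists if the permutations are first sorted by their last descent, as shown by Adin and Roichman \cite{AR}, or by the length of their longest increasing subsequence, as shown by Reifegerste \cite{R1}. Reifegerste obtained both refinements from involutions on the pairs $(P(\pi),Q(\pi))$ of insertion and recording tableaux given by the Robinson-Schensted-Knuth (RSK) correspondence.

Identities of this kind were later found for $132$-avoiding permutations \cite{Man} and for $321$-avoiding alternating permutations \cite{EFPT}. Pan and Guo \cite{PG} proved exact balance for certain sets of patterns of length three or four. The sign of any permutation can be read from its tableaux \cite{R2,Sj}, so that for monotone patterns the question becomes one about the sign-imbalance of partition shapes \cite{St2}. Baxter and Jaggard \cite{BJ} found pairs of longer patterns which are avoided by equally many even permutations, and tabulated these numbers. For example, $296002$ of the $591950$ members of $\Av_{10}(1324)$ are even. To our knowledge, however, it was not known for general $\tau$, or even for $1324$, that the proportion of even permutations tends to $\frac12$. In general there is neither a formula for $|\Av_n(\tau)|$ nor a description of $\Av_n(\tau)$ by tableaux.

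We show that refined sign-balance holds asymptotically whatever the pattern is.

\begin{theo}\label{main}
For every pattern $\tau$ of length at least three, there are constants $K$ and $\theta<1$ such that, for all $n$,
\[
\sum_{T}\;\Bigl|\sum_{\substack{\pi\in\Av_n(\tau)\\ Q(\pi)=T}}\sg(\pi)\Bigr|\;\le\;K\theta^n\,|\Av_n(\tau)|,
\]
where $T$ runs over the standard Young tableaux of size $n$. The same holds with $P$ in place of $Q$.
\end{theo}

The tableau $Q(\pi)$ determines the shape $\sh(\pi)$, the lengths of the longest increasing and decreasing subsequences, and the descent set (see \cite[Ch.~7]{St1}). So the bound remains true if we sort by any or all of these data instead. We cannot prescribe both tableaux, since together they determine $\pi$.

The method also applies to several patterns. A {\it class} is a set $\C$ of permutations closed under taking patterns. We write $\C_n$ for the set of its members of length $n$, and $\gr(\C)=\limsup|\C_n|^{1/n}$ for its {\it upper growth rate}. The class of permutations avoiding all patterns in a set $B$ is denoted by $\Av(B)$. For a function $f$ on permutations, put
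\[
I_n(\C;f)=\sum_y\;\Bigl|\sum_{\pi\in\C_n,\;f(\pi)=y}\sg(\pi)\Bigr|.
\]

\begin{theo}\label{classes}
Let $\C=\Av(B)$ where $B$ is finite and nonempty, and let $k$ be the length of a shortest pattern in $B$. Then
\[
\limsup_{n\to\infty}I_n(\C;f)^{1/n}<\gr(\C)
\]
in each of the following cases:
\begin{enumerate}
\item[\rm a)] $\gr(\C)>1$ and $f$ is constant;
\item[\rm b)] $\gr(\C)>2$ and $f=\sh$;
\item[\rm c)] $\gr(\C)>2(k-1)$ and $f=P$ or $f=Q$.
\end{enumerate}
\end{theo}

By a theorem of Kaiser and Klazar \cite{KK}, the condition $\gr(\C)>1$ excludes only the classes for which $|\C_n|$ is bounded by a polynomial. If $|\C_n|^{1/n}$ converges, the conclusion says that $I_n(\C;f)/|\C_n|$ decays exponentially. Convergence holds in particular when $B$ consists of one pattern \cite{Ar}.

In Section 2 we describe small configurations, called switches, in which two entries can be exchanged without creating a forbidden pattern. Section 3 shows that permutations with few switches are exponentially rare. This statement is modelled on Kesten's pattern theorem for self-avoiding walks \cite{Ke}. Kesten's approach was brought to pattern avoidance by Atapour and Madras \cite{AM}, who obtained ratio limit theorems for certain families of patterns. We create our configurations solely by deleting entries, which is allowed in every class, and we control the loss of information by the Marcus-Tardos theorem \cite{MT}. The two theorems are proved in Section 4. Section 5 derives a sign-reversing involution and the equidistribution of the inversion number and the major index modulo $m$. The last section shows to what extent the hypotheses are necessary.

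\section{How to change the sign without creating a pattern}

We identify $\pi$ with its set of {\it dots} $(j,\pi_j)$; positions increase to the right and values increase upwards. An {\it interval} is a set of dots with consecutive positions and consecutive values. The {\it direct sum} $\alpha\oplus\beta$ places $\beta$ to the right of and above $\alpha$, and the {\it skew sum} $\alpha\ominus\beta$ places it to the right and below. As usual, $\inv(\pi)$ is the number of inversions and $\maj(\pi)$ is the sum of the descents.

A {\it Knuth move} changes three adjacent entries according to $xzy\leftrightarrow zxy$ or $yxz\leftrightarrow yzx$, where $x<y<z$. Knuth moves preserve $P$, and $Q(\pi)=P(\pi^{-1})$; see \cite[Ch.~7 and App.~1]{St1}.

Fix an integer $r\ge3$. A {\it switch} is one of the following pairs $(\sigma,\sigma')$ of permutations.

\begin{itemize}
\item {\it Horizontal switches.} Declare each of the letters $\mathtt a$ and $\mathtt b$ to be increasing or decreasing. A word in these letters then defines a permutation: the entries at the $\mathtt a$'s are smaller than those at the $\mathtt b$'s, and each of these two subsequences, called the {\it strands}, is monotone as declared. Let $\sigma$ and $\sigma'$ be defined by
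\[
(\mathtt{ab})^r\,\mathtt{aaba}\qquad\mbox{and}\qquad(\mathtt{ab})^r\,\mathtt{abaa}.
\]
This gives four switches. The last four dots form the {\it core}.
\item {\it Vertical switches.} These arise from the horizontal ones by taking inverses. Strands and core are reflected accordingly.
\item {\it Block switches.} Let $(\alpha,\beta)$ be one of the pairs
\[
(12,21),\quad(132,312),\quad(213,231),\quad(132,231),\quad(213,312).
\]
Let $\sigma=\alpha\oplus\beta\oplus\alpha\oplus\cdots\oplus\beta\oplus\alpha$, with $2r+1$ summands, and obtain $\sigma'$ by replacing the last summand with $\beta$. The same construction with $\ominus$ gives a second switch for each pair. The last summand is the {\it core}.
\end{itemize}
The dots outside the core form the {\it guard}. Every switch has length at most $g=6r+3$.

\begin{center}
\unitlength=0.35cm
\begin{picture}(25,10.5)
\multiput(0,0)(0,10){2}{\line(1,0){10}}\multiput(0,0)(10,0){2}{\line(0,1){10}}
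\put(0,6){\line(1,0){10}}
\multiput(0.5,0.5)(2,1){3}{\circle*{0.45}}\multiput(1.5,6.5)(2,1){3}{\circle*{0.45}}
\put(6.5,3.5){\circle{0.45}}\put(7.5,4.5){\circle{0.45}}
\put(8.5,9.5){\circle{0.45}}\put(9.5,5.5){\circle{0.45}}
\put(12.5,5){\makebox(0,0){$\longleftrightarrow$}}
\multiput(15,0)(0,10){2}{\line(1,0){10}}\multiput(15,0)(10,0){2}{\line(0,1){10}}
\put(15,6){\line(1,0){10}}
\multiput(15.5,0.5)(2,1){3}{\circle*{0.45}}\multiput(16.5,6.5)(2,1){3}{\circle*{0.45}}
\put(21.5,3.5){\circle{0.45}}\put(22.5,9.5){\circle{0.45}}
\put(23.5,4.5){\circle{0.45}}\put(24.5,5.5){\circle{0.45}}
\end{picture}\\[1ex]
{\footnotesize{\bf Figure 1}\quad A horizontal switch for $r=3$. The dots of the core are hollow.}
\end{center}

A {\it copy} of a switch in $\pi$ is a set $X$ of dots with pattern $\sigma$ or $\sigma'$ which satisfies the following condition. For a horizontal switch, the positions of $X$ are consecutive, and so are the values of each strand. For a vertical switch, the values of $X$ are consecutive, and so are the positions of each strand. For a block switch, $X$ is an interval. Whether $X$ is a copy depends only on the coordinates of its own dots. As a copy has consecutive positions or consecutive values, each dot lies in at most
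\[
G=2(1+2+\cdots+g)=g(g+1)
\]
copies. To {\it flip} a copy means to rearrange it, on the same sets of positions and values, so that its pattern changes from $\sigma$ to $\sigma'$ or conversely. The result is again a copy, and only dots of the core move.

We use three families $\F_i$ of switches, each together with a function $f_i$.
\begin{center}
\begin{tabular}{c|l|l|c}
$i$&switches with strands&pairs for the block switches&$f_i$\\\hline
1&horizontal and vertical&$(12,21)$&constant\\
2&horizontal and vertical&all four pairs of length three&$\sh$\\
3&horizontal&$(132,312)$, $(213,231)$&$P$
\end{tabular}
\end{center}
Let $s_i(\pi)$ be the number of sets of dots of $\pi$ which are copies of a switch in $\F_i$.

\begin{prop}\label{cancel}
Let $\C=\Av(B)$ where all patterns in $B$ have length at most $r$. There is a constant $\kappa>0$, depending only on $r$, such that for $i=1,2,3$ and all complex $z$ with $|z|=1$,
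\[
\sum_y\;\Bigl|\sum_{\pi\in\C_n,\;f_i(\pi)=y}z^{\inv(\pi)}\Bigr|\;\le\;\sum_{\pi\in\C_n}\exp\bigl(-\kappa\,|1-z|^2s_i(\pi)\bigr).
\]
For $i=3$, the same holds with $\maj$ in place of $\inv$.
\end{prop}

We first examine a single flip.

\begin{lem}\label{flip}
Let $\C$ be as above, and let $\pi'$ arise from $\pi\in\C$ by flipping a copy of $(\sigma,\sigma')\in\F_i$.
\begin{enumerate}
\item[\rm a)] We have $\pi'\in\C$.
\item[\rm b)] We have $f_i(\pi')=f_i(\pi)$.
\item[\rm c)] A flip from $\sigma$ to $\sigma'$ increases $\inv$ by $1$. If $i=3$, it changes $\maj$ by $\pm1$, with a sign depending only on the switch.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf a)} Let $X$ be the flipped copy in $\pi'$, and let $Y\subseteq X$ have at most $r$ dots. We claim that $Y$ can be replaced by dots of the guard which have the same pattern and the same relative position to every dot outside $X$.

For a horizontal switch, the word of $Y$ is a subword of $(\mathtt{ab})^r$. The word determines the pattern, and all dots of a strand have the same relative position to any dot outside $X$. The vertical case is symmetric. For a block switch, $Y$ meets at most $r$ summands. Move its part in the $j$th of these to the equal summand in the $j$th pair $\alpha,\beta$ of the guard. Since $X$ is an interval, this proves the claim.

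Consequently, if $\pi'$ contains a pattern from $B$, then it has an occurrence of this pattern which misses the core. That occurrence is also present in $\pi$, a contradiction.

{\bf b)} In a horizontal switch, the core changes between $a_1a_2\,b\,a_3$ and $a_1\,b\,a_2a_3$, where $b$ is its largest entry. This is a Knuth move on the last three entries if $a_1<a_2<a_3$, and on the first three if $a_1>a_2>a_3$. The block switches of $(132,312)$ and $(213,231)$ give Knuth moves as well. So the flips in $\F_3$ preserve $P$. The remaining flips in $\F_2$ are Knuth moves on $\pi^{-1}$ and preserve $Q$. In both cases the shape is preserved.

{\bf c)} The flip exchanges two entries which are adjacent in position or in value, and puts them into decreasing order. Thus $\inv$ increases by $1$. In a horizontal switch, the first and last entries of the core stay in place, and one descent moves from the third position of the core to the second. In the block switches of $\F_3$, the core is an interval, so the descents at its borders are unaffected. Its single inner descent moves one step to the left for $132\to312$, and one step to the right for $213\to231$.
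\end{proof}

Copies may overlap, and flipping one may create or destroy another. We avoid this difficulty by colouring the dots.

\begin{proof}[Proof of Proposition \ref{cancel}]
Let $\Omega=\F_i\times\{1,\ldots,g\}$. Consider all members of $\C_n$ with all colourings of their dots by elements of $\Omega$. Call a copy of the switch $S$ {\it active} if its dots have the colours $(S,1),(S,2),\ldots$ in this order, read from bottom to top if $S$ is vertical and from left to right otherwise. An active copy is determined by any one of its dots and the colour of that dot. Hence distinct active copies are disjoint.

When we flip an active copy, we recolour it so that it is active again. All other dots keep their coordinates and colours. By disjointness, applied before and after the flip, the other active copies are exactly the same as before. So the coloured permutations fall into orbits: a coloured permutation with $d$ active copies lies in an orbit of size $2^d$, obtained by flipping these copies independently.

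By Lemma \ref{flip}, the orbits stay within $\C_n$, the function $f_i$ is constant on each of them, and the sum of $z^{\inv}$ over an orbit has modulus $|1+z|^d$. For $i=3$, the same is true of $z^{\maj}$, since $|1+z^{-1}|=|1+z|$. Put $\rho=|1+z|/2$. Summing over the orbits and dividing by $|\Omega|^n$, we see that the left-hand side of the proposition is at most
\begin{equation}\label{expect}
\sum_{\pi\in\C_n}{\mathbb E}\,\rho^{\,d(\pi)}.
\end{equation}
Here $d(\pi)$ is the number of active copies under a uniformly random colouring, and $0^0=1$.

A copy meets at most $gG$ copies, so $\pi$ has at least $s_i(\pi)/(gG)$ pairwise disjoint ones. These are active independently, each with probability at least $p=|\Omega|^{-g}$. Therefore
\[
{\mathbb E}\,\rho^{\,d(\pi)}\le\bigl(1-p(1-\rho)\bigr)^{s_i(\pi)/(gG)}.
\]
Finally, $\rho^2=1-|1-z|^2/4$ gives $1-\rho\ge|1-z|^2/8$. We may take for $\kappa$ the least value of $p/(8gG)$ over the three families.
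\end{proof}

\section{How to find many switches}

In this section, $\C$ is any class whose members avoid a pattern $\tau$ of length $k$, where $2\le k\le r$. It need not be defined by finitely many patterns. We fix $i\in\{1,2,3\}$ and consider only the switches in $\F_i$.

Call a permutation {\it rich} if it contains both members of one of the pairs $(\alpha,\beta)$ used for the block switches of $\F_i$, and {\it poor} otherwise. Let $\mu\ge1$ and $C_0\ge1$ be such that $\C_m$ has at most $C_0\mu^m$ poor members for every $m$. Put $\nu=1$ if $i\le2$, and $\nu=k-1$ if $i=3$.

\begin{prop}\label{many}
If $\gr(\C)>\mu\nu$, then there are $\eta>0$ and $\gamma_0<\gr(\C)$ such that, for all large $n$, at most $\gamma_0^n$ permutations $\pi\in\C_n$ satisfy $s_i(\pi)\le\eta n$.
\end{prop}

We say that a $0$-$1$ matrix avoids $\tau$ if no $k$ of its ones, in distinct rows and columns, form the pattern $\tau$. By the theorems of Marcus and Tardos \cite{MT} and Klazar \cite{Kl}, there is a constant $c\ge1$, depending only on $\tau$, such that for every $N$
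\begin{equation}\label{mt}
\begin{array}{l}
\mbox{an $N\times N$ matrix avoiding $\tau$ has at most $cN$ ones,}\\
\mbox{and there are at most $c^N$ such matrices.}
\end{array}
\end{equation}
In particular, $|\C_n|\le c^n$.

The {\it $h$-grid} cuts both the positions and the values $1,\ldots,n$ after each multiple of $h$. This yields $\lceil n/h\rceil$ {\it columns} and as many {\it rows}. We call both of them {\it strips}; each contains at most $h$ dots. A {\it cell} is the intersection of a column and a row, and it is {\it occupied} if it contains a dot. For any set of dots of $\pi\in\C_n$, the matrix of occupied cells avoids $\tau$. So for $n\ge h$, at most $2cn/h$ cells are occupied.

A {\it site} of $\pi$ in the $L$-grid is an occurrence of the first member $\sigma$ of a switch such that
\begin{itemize}
\item the occurrence lies in a single cell, or
\item the switch is horizontal (vertical), each strand lies in a single cell, and these two cells belong to the same column (row).
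\end{itemize}
A site meets at most three strips. If we delete all other dots in these strips and pass to the resulting pattern of $\pi$, the site becomes a copy. We refer to this as {\it cleaning} the site. A family of sites is {\it independent} if no strip meets two of them.

The proof of Proposition \ref{many} has two parts: permutations with few sites are rare, and so are permutations with many sites but few copies. For the first part we need to count words. Put $R=g^4$, and call a word {\it $t$-mixed} if there are $t$ distinct letters and $R$ disjoint factors each of which contains all these $t$ letters.

\begin{lem}\label{words}
Let $t\ge2$ and $J=2^{D+1}R$. Over an alphabet of $D$ letters, at most $(2^D(m+1))^J(t-1)^m$ words of length $m$ are not $t$-mixed.
\end{lem}

\begin{proof}
Read such a word from the left, and close a factor as soon as it contains $t$ distinct letters. Each set of $t$ letters arises fewer than $R$ times, so fewer than $2^DR$ factors are closed. Split off the last letter of each closed factor. The word is now a concatenation of $J$ possibly empty factors, each using at most $t-1$ letters. Choose their lengths, their alphabets, and then their letters.
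\end{proof}

The configurations appearing in the next proof are long alternations and long direct or skew sums. They are the familiar obstructions from the theory of grid classes \cite{HV,Va}.

\begin{lem}\label{fewsites}
For every $\varepsilon>0$, there are $L$ and $\delta>0$ such that, for all large $n$, all but at most $(e^\varepsilon\mu\nu)^n$ members of $\C_n$ have an independent family of at least $\delta n$ sites in the $L$-grid.
\end{lem}

\begin{proof}
Choose $\xi>0$ so small that
\begin{equation}\label{xi}
\sum_{t\le\xi n}\binom nt^2c^t\le e^{\varepsilon n/2}
\end{equation}
for all large $n$. Fix integers $D\ge12c/\xi$ and $M\ge12cR/\xi$. Let $\ell$ be a large integer, to be chosen at the end, and put $L=M\ell$ and $\delta=\xi/(9L)$. We call the $\ell$-grid {\it fine} and the $L$-grid {\it coarse}. Sites always refer to the coarse grid. Assume $n\ge L$, and put $N=\lceil n/\ell\rceil\le2n/\ell$.

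Let $\pi\in\C_n$ have no independent family of $\delta n$ or more sites. We delete dots in three steps, leaving the other dots where they are.
\begin{enumerate}
\item[1)] Take a maximal independent family of sites, and delete all dots in the coarse strips which it meets. These are at most $3L\delta n=\xi n/3$ dots. By maximality, no site remains.
\item[2)] Delete all dots in the fine strips having more than $D$ occupied fine cells. There are at most $2cN/D$ such strips, so we lose at most $4cn/D\le\xi n/3$ dots.
\item[3)] Call a fine cell rich if the pattern of its remaining dots is rich. Within each coarse cell, take a maximal set of rich fine cells no two of which share a fine strip. Delete all dots in the fine strips through the cells taken.
\end{enumerate}
In step 3, fewer than $R$ fine cells are taken from each coarse cell. Otherwise, at least $R/4\ge(2r+1)^2$ of them would contain both members of the same pair $(\alpha,\beta)$. By the Erd\H os-Szekeres theorem, $2r+1$ of these cells would be arranged monotonically. Selecting $\alpha,\beta,\ldots,\alpha$ from them in turn would give a site, contrary to step 1. So step 3 deletes at most $(2cn/L)\cdot2R\ell\le\xi n/3$ dots.

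Let $Z$ be the set of remaining dots. It contains no site, each of its fine cells is poor, and each fine strip has at most $D$ occupied cells. Number the occupied cells along each fine strip in order. The {\it word} of a fine column lists the cell numbers of its dots from left to right, and the word of a fine row lists them from bottom to top.

No column word is $2$-mixed. Otherwise, choose in each of the $R$ factors one dot from each of the two cells concerned. Applying the Erd\H os-Szekeres theorem twice, we find $g$ factors whose lower dots form a monotone sequence and whose upper dots do so as well. Using one dot from each of $2r+4$ of these factors, we can spell $(\mathtt{ab})^r\mathtt{aaba}$. This is a site, a contradiction.

No row word is $(\nu+1)$-mixed. For $i\le2$, this follows in the same way with vertical switches. For $i=3$, suppose that a row word is $k$-mixed. From the $j$th of the $k$ cells concerned, counted from the left, choose a dot in the $\tau_j$th factor. This is possible since $R\ge k$, and it gives an occurrence of $\tau$.

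The pattern of $Z$ is determined by the matrix of occupied fine cells, the $2N$ words, and the patterns within the occupied cells. Indeed, the words order the dots of different cells in a common strip, and the pattern of a cell matches its letters in the column word with its letters in the row word.

By (\ref{mt}), there are at most $c^N$ matrices. There are at most $(\ell+1)^{2N}$ choices for the lengths of the words and then, by Lemma \ref{words}, at most $(2^D(\ell+1))^{2JN}\nu^n$ choices for the words. The words determine the number of dots in each cell, so at most $C_0^{cN}\mu^n$ choices remain for the patterns in the cells. Thus $Z$ has at most $W^N(\mu\nu)^n$ possible patterns, where
\[
W=c\,C_0^{\,c}\,(\ell+1)^2\bigl(2^D(\ell+1)\bigr)^{2J}.
\]
Since $c$, $C_0$, $D$ and $J$ do not depend on $\ell$, we can choose $\ell$ with $W^{2/\ell}\le e^{\varepsilon/2}$.

Finally, $\pi$ is determined by the pattern of $Z$ together with the set of positions, the set of values, and the pattern of the deleted dots. At most $\xi n$ dots were deleted, so (\ref{xi}) bounds the number of choices for these three data.
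\end{proof}

For the second part, we clean a small fraction of the sites in all possible ways. A deleted dot may lie far from the site for which it was deleted, and recording its coordinates would cost a factor of order $n$. The main point is that a constant factor suffices.

\begin{lem}\label{fewcopies}
For all $L$ and $\delta>0$, there is an $\eta>0$ with the following property. Let $E_n$ be the set of $\pi\in\C_n$ which have an independent family of at least $\delta n$ sites in the $L$-grid and satisfy $s_i(\pi)\le\eta n$. Then, for all large $n$,
\[
|E_n|\le2^{-\lfloor\eta n\rfloor}\sum_{m\le n}|\C_m|.
\]
\end{lem}

\begin{proof}
Let $H\ge8c/\delta$ be a multiple of $L$. Put
\[
V=4gH(2H)^4,\qquad K_0=2^{1+6LG}(V+1)^{3L},\qquad\eta=\frac{\delta}{4K_0},\qquad j=\lfloor\eta n\rfloor.
\]
We assume that $n\ge H$ and $j\ge1$.

For each $\pi\in E_n$, fix an independent family of at least $\delta n$ sites. Also fix one dot, called an {\it anchor}, in each occupied cell of the $H$-grid. There are at most $2cn/H$ anchors, and each lies in two strips of the $L$-grid. Discard the sites that share such a strip with an anchor. By independence, we discard at most $4cn/H\le\delta n/2$ sites.

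Now choose a set $U$ of $j$ of the remaining sites. The number of pairs $(\pi,U)$ is at least
\begin{equation}\label{lower}
|E_n|\binom{\lceil\delta n/2\rceil}{j}\ge|E_n|\Bigl(\frac{\delta n}{2j}\Bigr)^j\ge|E_n|\,(2K_0)^j.
\end{equation}
Clean all sites in $U$, and let $\bar\pi\in\C$ be the resulting pattern. At most $3Lj$ dots are deleted. None of them is an anchor and, by independence, none belongs to a site in $U$. So $U$ becomes a set of $j$ copies in $\bar\pi$. We show that a given $\bar\pi$ arises from at most $K_0^j$ pairs.

First we count the possibilities for $U$ as a set of copies in $\bar\pi$. A copy in $\bar\pi$ which was not a copy in $\pi$ contains two dots whose positions, or whose values, are adjacent in $\bar\pi$ but not in $\pi$. There are at most $6Lj$ such pairs of dots. Since $s_i(\pi)\le j$, it follows that $s_i(\bar\pi)\le(1+6LG)j$. Hence there are at most $2^{(1+6LG)j}$ possibilities for $U$.

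Next we restore the deleted dots. Assign each deleted dot $x$ to a site $X\in U$ with which it shares a strip of the $L$-grid. Each site receives at most $3L$ dots. Let $v$ be the anchor in the $H$-cell of $x$. Since $L$ divides $H$, the dots $x$ and $v$ lie in a common strip of the $H$-grid with some dot $u\in X$. Thus $u$ and $v$ differ by less than $H$ in position or in value, and this remains true in $\bar\pi$. Given $\bar\pi$ and $X$, there are therefore at most $4gH$ possibilities for $v$.

To place $x$ horizontally, we specify the number of surviving dots to its left, and its rank from the left among the deleted dots for which this number is the same. The first number differs by less than $H$ from the position of $v$ in $\bar\pi$. The second is at most $2H$, because every column of the $H$-grid contains an anchor. This gives at most $(2H)^2$ possibilities, and there are at most as many for placing $x$ vertically.

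So each deleted dot is described by one of at most $V$ records, and each member of $U$ carries a list of at most $3L$ records. These lists determine the horizontal and the vertical order of all dots, and hence the pair $(\pi,U)$. Thus $\bar\pi$ arises from at most $2^{(1+6LG)j}(V+1)^{3Lj}=K_0^j$ pairs. Comparison with (\ref{lower}) gives
\[
|E_n|\,(2K_0)^j\le K_0^j\sum_{m\le n}|\C_m|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
Choose $\varepsilon>0$ with $e^\varepsilon\mu\nu<\gr(\C)$. Take $L$ and $\delta$ from Lemma \ref{fewsites}, and then $\eta$ from Lemma \ref{fewcopies}. Since $\gr(\C)>1$, we have $\sum_{m\le n}|\C_m|\le\gr(\C)^{n+o(n)}$. Hence any $\gamma_0$ with
\[
\max\{e^\varepsilon\mu\nu,\;2^{-\eta}\gr(\C)\}<\gamma_0<\gr(\C)
\]
has the required property.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{classes}}

We begin by counting the poor permutations. For $i=1$, they are monotone, so we may take $\mu=1$. For $i=2$ or $i=3$, a poor permutation avoids one of $132$, $312$ and one of $213$, $231$. Each of the four resulting pairs of patterns is avoided by exactly $2^{m-1}$ permutations of length $m\ge1$ \cite{SS}. So we may take $\mu=2$.

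\begin{proof}[Proof of Theorem \ref{classes}]
Each of the hypotheses forces $k\ge3$. Let $r$ be the length of a longest pattern in $B$. For $i=1,2,3$, the product $\mu\nu$ equals $1$, $2$ and $2(k-1)$, respectively. Proposition \ref{many} and Proposition \ref{cancel} with $z=-1$ give
\[
I_n(\C;f_i)\le\gamma_0^n+e^{-4\kappa\eta n}|\C_n|
\]
for large $n$. This proves a), b), and c) for $P$. The assertion for $Q$ follows by taking inverses.
\end{proof}

For a single pattern, write $\gr(\tau)=\gr(\Av(\tau))$, and recall that $|\Av_n(\tau)|^{1/n}$ converges to this number \cite{Ar}. The hypothesis of part c) turns out to be automatic, except for the shortest patterns.

\begin{lem}\label{growth}
If $\tau$ has length $k\ge4$, then $\gr(\tau)>2(k-1)$.
\end{lem}

\begin{proof}
For $1<j<k$, let $\tau'$ and $\tau''$ be the patterns of $\tau_1\cdots\tau_j$ and $\tau_j\cdots\tau_k$. A permutation avoids $\tau$ if its first $m$ entries avoid $\tau'$ and its other entries avoid $\tau''$. Hence
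\[
(n+1)\,|\Av_n(\tau)|\ge\sum_{m=0}^n\binom nm|\Av_m(\tau')|\,|\Av_{n-m}(\tau'')|,
\]
and so $\gr(\tau)\ge\gr(\tau')+\gr(\tau'')$.

The growth rate is $1$ for patterns of length two and $4$ for patterns of length three. A pattern of length four has the same counting sequence as one of $1342$, $1234$, $1324$, whose growth rates are $8$, $9$, and at least $9$; see \cite[Ch.~4]{Bo}. Write $k-1=3u+v$ with $u\ge1$ and $v\in\{0,1,2\}$. Splitting $\tau$ repeatedly, we obtain $\gr(\tau)\ge8u+v^2$. This exceeds $6u+2v$, because $2v-v^2\le1<2u$.
\end{proof}

Theorem \ref{main} is the case $z=-1$, $\st=\inv$ of the next result, applied to $\tau$ and to $\tau^{-1}$.

\begin{theo}\label{circle}
For every pattern $\tau$ of length $k\ge3$, there are constants $K$ and $A>0$ such that
\[
\sum_{T}\;\Bigl|\sum_{\substack{\pi\in\Av_n(\tau)\\ P(\pi)=T}}z^{\st(\pi)}\Bigr|\;\le\;K\,e^{-A|1-z|^2n}\,|\Av_n(\tau)|
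\]
for all $n$, all $z$ with $|z|=1$, and $\st\in\{\inv,\maj\}$.
\end{theo}

\begin{proof}
Take $r=k$ and $i=3$. We claim that the conclusion of Proposition \ref{many} holds for $\Av(\tau)$. Granting this, Proposition \ref{cancel} bounds the left-hand side, for large $n$, by
\[
\gamma_0^n+e^{-\kappa\eta|1-z|^2n}|\Av_n(\tau)|.
\]
The ratio $\gamma_0^n/|\Av_n(\tau)|$ decays exponentially, and $|1-z|^2\le4$. So the theorem follows with a sufficiently small $A$ and a sufficiently large $K$.

For $k\ge4$, the claim follows from Lemma \ref{growth}.

If $\tau$ is $123$ or $321$, a poor member of $\Av(\tau)$ avoids three distinct patterns of length three. By \cite{SS}, the number of such permutations grows no faster than the Fibonacci numbers. So we may take $\mu=1.7$. Then $\mu\nu=3.4<4=\gr(\tau)$, and Proposition \ref{many} applies.

Now let $\tau$ be one of the other four patterns of length three. Exactly one of the pairs $(132,312)$ and $(213,231)$ does not have $\tau$ as a member. Form its block switch $(\sigma,\sigma')$, using $\oplus$ if $\tau\in\{231,312\}$ and $\ominus$ if $\tau\in\{132,213\}$. As $\tau$ is not a sum of the chosen kind, $\sigma$ avoids $\tau$. It therefore suffices to prove the following for every nonempty $\sigma\in\Av(\tau)$: there are $\eta>0$ and $\gamma_0<4$ such that, for large $n$, at most $\gamma_0^n$ members of $\Av_n(\tau)$ have at most $\eta n$ intervals with pattern $\sigma$. By reversal and complementation, we may assume $\tau=231$ in this statement.

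In a nonempty $231$-avoiding permutation, the entries to the left of the maximum are smaller than those to its right, and the two parts are otherwise arbitrary $231$-avoiding permutations. Define the {\it pieces} of the permutation to be the permutation itself and, recursively, the pieces of its nonempty parts. All pieces are intervals. Let $p(\pi)$ be the number of pieces with pattern $\sigma$, and let $h$ be the length of $\sigma$. The series $F(x)=\sum_{\pi\in\Av(231)}2^{-p(\pi)}x^{|\pi|}$ satisfies $F=1+xF^2-\frac12x^h$. Hence
\[
F(x)=\frac{1-\sqrt{1-4x+2x^{h+1}}}{2x}.
\]
The radicand is positive on $[0,\frac14]$. By Pringsheim's theorem, the series converges at some $x_0>\frac14$. So at most $F(x_0)(2^\eta/x_0)^n$ members of $\Av_n(231)$ satisfy $p(\pi)\le\eta n$, and $2^\eta/x_0<4$ for small $\eta$.
\end{proof}

\section{An involution and equidistribution modulo $m$}

The identities in \cite{R1} are proved by involutions which reverse the sign outside a small set of fixed points. An involution with this property exists for every pattern.

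\begin{cor}
Let $\tau$ have length at least three. There are constants $K$ and $\theta<1$ and, for each $n$, an involution $\Phi$ on $\Av_n(\tau)$ which preserves $Q$ and has at most $K\theta^n|\Av_n(\tau)|$ fixed points. In every other permutation, $\Phi$ exchanges two consecutive values, and thus reverses the sign.
\end{cor}

\begin{proof}
Join two members of $\Av_n(\tau^{-1})$ if they differ by flipping a copy of a switch in $\F_3$. Such a flip exchanges two adjacent entries and preserves $P$. In particular, the graph is bipartite.

On the coloured permutations of Section 2, flipping the leftmost active copy is an involution. Its fixed points are the coloured permutations without an active copy. Give the edge $\{\pi,\pi'\}$ as weight the proportion of colourings of $\pi$ which are sent to colourings of $\pi'$; this is symmetric in $\pi$ and $\pi'$. The weights at $\pi$ add up to $1-\Pr(d(\pi)=0)$, so they form a fractional matching.

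By K\H onig's theorem, a bipartite graph has a matching whose size is at least the total weight of any fractional matching. Hence some matching misses at most $\sum_\pi\Pr(d(\pi)=0)$ vertices. This is the sum (\ref{expect}) for $z=-1$, which is at most $K\theta^n|\Av_n(\tau)|$ by the proofs of Proposition \ref{cancel} and Theorem \ref{circle}. Taking inverses turns the matching into $\Phi$.
\end{proof}

Theorem \ref{circle} also allows us to replace parity by residues to any modulus, even a growing one.

\begin{cor}
Let $\tau$ have length at least three, let $\pi$ be uniformly distributed on $\Av_n(\tau)$, and let $m=m(n)=o(\sqrt n)$. Reduce either of the pairs
\[
\bigl(\inv(\pi),\maj(\pi)\bigr)\qquad\mbox{and}\qquad\bigl(\maj(\pi^{-1}),\maj(\pi)\bigr)
\]
modulo $m$. Then the total variation distance of its distribution from the uniform distribution on $({\mathbb Z}/m{\mathbb Z})^2$ tends to $0$.
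\end{cor}

\begin{proof}
Let $\st\in\{\inv,\maj\}$. Compare the distribution of $(P(\pi),\st(\pi)\bmod m)$ with the product of the distribution of $P(\pi)$ and the uniform distribution. By Fourier inversion and Theorem \ref{circle}, their $\ell^1$-distance is at most
\[
\sum_{z^m=1,\;z\ne1}Ke^{-A|1-z|^2n}\le2K\sum_{j\ge1}e^{-16Aj^2n/m^2},
\]
which tends to $0$. Here we used that a root $z$ at $j\le m/2$ steps from $1$ satisfies $|1-z|\ge4j/m$.

In particular, $\maj(\pi)$ is asymptotically uniform modulo $m$. The same estimate for $\tau^{-1}$ shows that each of $\inv(\pi)$ and $\maj(\pi^{-1})$ is, modulo $m$, asymptotically uniform and independent of $Q(\pi)$. Since $\maj(\pi)$ is a function of $Q(\pi)$, the assertion follows.
\end{proof}

\section{Final remarks}

The thresholds in parts a) and b) of Theorem \ref{classes} are best possible. The class $\Av(21)$ has growth rate $1$ and contains only even permutations. The class $\Av(231,312)$ has growth rate $2$ and consists of the direct sums of decreasing permutations. The lengths of the summands are the column lengths of the shape, so the shape determines the sign and nothing cancels.

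The threshold in part c) is best possible up to a factor of two, and the finiteness of $B$ is needed even in part a).

\begin{prop}\leavevmode
\begin{enumerate}
\item[\rm a)] For every $k\ge3$, there is a finite set $B$, with shortest pattern of length $k$, such that $\C=\Av(B)$ satisfies $\limsup I_n(\C;P)^{1/n}=\gr(\C)=k-1$.
\item[\rm b)] There is a class $\C$ with $|\C_n|^{1/n}\to4$ and $\limsup\bigl|\sum_{\pi\in\C_n}\sg(\pi)\bigr|^{1/n}=4$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf a)} Let $d=k-1$, and let $\C$ consist of the permutations with fewer than $d$ descents. We can take for $B$ the permutations of length at most $2d$ with at least $d$ descents. Clearly, $|\C_n|\le d^n$.

Consider a standard tableau with $d$ rows of length $m$ and fewer than $d$ descents. Its entries split into at most $d$ runs of consecutive numbers, each having at most one entry in any column. So there are exactly $d$ runs, each meets every column, and they are the rows. Thus there is exactly one such tableau. Consequently, every standard tableau of this shape is the insertion tableau of exactly one member of $\C_n$, where $n=dm$. By the hook length formula, there are $d^{n-o(n)}$ tableaux of this shape.

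{\bf b)} The $123$-avoiding permutations contain an infinite antichain $\omega_1,\omega_2,\ldots$ with respect to pattern containment \cite{SB,AMR}. A $123$-avoiding direct sum of two nonempty permutations has two decreasing summands, and an antichain contains only finitely many permutations of this form. So we may assume that no $\omega_j$ is such a sum. We may also assume that each $\omega_j$ has length at least five, and hence contains $321$.

Choose $n_j\ge j|\omega_j|$ such that the numbers $m_j=|\omega_j|+n_j$ are distinct, and put
\[
\A_j=\{\omega_j\oplus\pi:\pi\in\Av_{n_j}(321)\}.
\]
An occurrence of $\omega_j$ in a member of $\A_l$ must lie in $\omega_l$, which forces $j=l$. Hence the union of the $\A_j$ is an antichain.

Let $\C$ consist of all proper patterns of members of this antichain and, for each $j$, of either all even or all odd members of $\A_j$. Any such choice gives a class. For a given $j$, the two options yield signed counts in length $m_j$ which differ by $|\A_j|$, and they affect no other length. We select an option for which the absolute value is at least $|\A_j|/2=4^{m_j-o(m_j)}$. Finally, $\C$ contains $\Av(321)$, and each member of $\C$ is the direct sum of a $123$-avoiding and a $321$-avoiding permutation, either of which may be empty. So $|\Av_n(321)|\le|\C_n|\le(n+1)4^n$.
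\end{proof}

Baxter and Jaggard \cite{BJ} conjectured that if two patterns $\tau$ and $\tau'$ are avoided by equally many even permutations of each length, then $|\Av_n(\tau)|=|\Av_n(\tau')|$ for all $n$. For patterns of length at least three, Theorem \ref{main} gives the asymptotic form of this statement: the ratio of the two numbers is $1+O(\theta^n)$ for some $\theta<1$. Our method does not give exact equality.

The constant $\theta$ produced by our proof is very close to $1$. For $321$, the signed count is at most of the order of the square root of the unsigned one. We do not know whether the corresponding bound $\gr(\tau)^{n/2+o(n)}$ holds for every single pattern $\tau$.

\end{document}
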